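\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Kazhdan projections for groupoids and their $K$-theory classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an \'etale groupoid with compact unit space has property (T) with respect to a family of representations if and only if the associated $C^*$-algebra contains a Kazhdan projection. This removes the compact generation hypothesis from a theorem of Dell'Aiera and Willett, supplies its converse, and implies that property (T) is Morita invariant. We then construct two minimal principal groupoids with property (T) on the Cantor set. For the first, the Kazhdan projection is non-zero but its $K$-theory class vanishes. For the second, the class has infinite order and lies in the image of the maximal Baum--Connes assembly map. This answers a question of Dell'Aiera and Willett in the negative.
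\end{abstract}

\tableofcontents

\section{Introduction}

A discrete group has property (T) exactly when its maximal $C^*$-algebra contains a Kazhdan projection, meaning an element $p$ that acts in each representation as the projection onto the fixed vectors \cite{AW,Val}. For an infinite group, the class $[p]$ is non-zero in $K$-theory and lies outside the image of the maximal assembly map. Related projections underlie the counterexamples to the Baum--Connes conjecture of Higson, Lafforgue, and Skandalis \cite{HLS}.

Dell'Aiera and Willett \cite{DW} defined topological property (T) for \'etale groupoids with compact unit space. Their main existence theorem \cite[Theorem 7.4]{DW} says that a \emph{compactly generated} groupoid with property (T) for a family $\mathcal F$ of representations has a Kazhdan projection in $C^*_{\mathcal F}(G)$. In \cite[Section 7.3]{DW} they raise two problems about $[p]\in K_0(C^*_{\max}(G))$. The first is to decide when this class is non-zero. The second concerns their Lemma 7.16, which says that if $[p]\neq0$, no source fibre is finite, and $G$ satisfies the Baum--Connes conjecture, then $[p]$ is outside the image of the maximal assembly map. They ask whether the Baum--Connes hypothesis can be dropped.

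We first put the existence theorem in its final form. For every groupoid and every $\mathcal F$, property (T) is \emph{equivalent} to the existence of a Kazhdan projection (Theorem \ref{main}). Vergara \cite{Ver} proved this equivalence for maximal uniform Roe algebras. We deduce that property (T) is Morita invariant (Corollary \ref{morita}), which answers \cite[Section 8, Question (iv)]{DW}. The ample case is a recent result of Qiang, Liu, and Hou \cite{QLH}.

Most of the paper concerns $K$-theory. It is natural to hope that both facts from the group case survive whenever $p\neq0$ and the source fibres are infinite. We show that both fail, even for compactly generated, minimal, principal groupoids on the Cantor set. In Theorem \ref{vanish}, the Kazhdan projection is non-zero and equals $1-vv^*$ for an isometry $v$, so $[p]=0$. In Theorem \ref{image}, the class $[p]$ has infinite order and equals $[1_E]-[1_{E'}]$ for two clopen sets of units, so it is in the image of the maximal assembly map. This settles the second problem above. We also find an expander whose Kazhdan class is in the image of the coarse assembly map (Theorem \ref{expander}). For expanders of large girth this is impossible \cite[Corollary 6.2]{WY1}.

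The closest earlier vanishing result is due to Kitsios, Schick, and Vigolo \cite{KSV}, who showed that Dru\c{t}u--Nowak projections are trivial in the $K$-theory of the Roe algebra of a warped cone. Those projections average over each level of the cone separately, so they are not Kazhdan projections in the sense of \cite{DW}. We also move averaging projections from level to level, but the Kazhdan projection of the whole groupoid appears as the defect of the shift. The shift comes from a property (T) affine group that a dilation maps properly into itself. Such a compression is used by Moradi \cite{Mor} to produce a proper isometry in a maximal tensor product. To obtain minimality in Theorem \ref{image} we insert earlier finite stages periodically into later ones, as in the construction of Toeplitz sequences; compare Elek's groupoids built from limits of finite graphs \cite{Elek}.

\subsection*{Outline}

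Section \ref{con} fixes conventions. Section \ref{exist} proves the characterisation of property (T) and Morita invariance. Section \ref{tel} introduces the shift and applies it to expanders. The two minimal examples occupy Sections \ref{van sec} and \ref{im sec}, which are independent of each other. Section \ref{q} lists what we have not been able to decide.

\section{Conventions}\label{con}

A \emph{groupoid} $G$ is always locally compact, Hausdorff, and \'etale, with compact unit space $X$. It is \emph{principal} if its isotropy groups are trivial, and \emph{minimal} if its orbits are dense. Representations are unital $*$-representations, and are often left out of the notation. Products in $C_c(G)$ are convolutions unless we say otherwise. We identify a compact open bisection with its characteristic function.

We recall the definitions from \cite{DW}. Put $\Psi(f)(x)=\sum_{g\in G^x}f(g)$. The map $\Psi:C_c(G)\to C(X)$ is left $C(X)$-linear, is the identity on $C(X)$, and satisfies
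\begin{equation}\label{psi}
\Psi(hf)=\Psi(h\Psi(f)).
\end{equation}
Thus $\mathcal N:=\ker\Psi=\{f-\Psi(f)\mid f\in C_c(G)\}$ is a left ideal. A vector in a representation $(H,\pi)$ is \emph{constant} if $\mathcal N$ annihilates it. The constant vectors form a subspace $H^\pi$ with orthogonal complement $H_\pi$. The measure $\varphi\mapsto\langle\xi,\varphi\xi\rangle$ on $X$ of a constant vector $\xi$ is invariant, and non-zero constant vectors exist in some representation if and only if there is an invariant probability measure \cite[Proposition 3.4 and Corollary 3.5]{DW}.

The groupoid has \emph{property (T) with respect to} a family $\mathcal F$ if there are a compact $K\subseteq G$ and $c>0$ with the following property: for each $(H,\pi)\in\mathcal F$ and $\xi\in H_\pi$, some $f\in C_c(G)$ supported in $K$ satisfies $\|f\|_I\le1$ and $\|(f-\Psi(f))\xi\|\ge c\|\xi\|$. Let $C^*_{\mathcal F}(G)$ be the separated completion of $C_c(G)$ for $\sup_{\pi\in\mathcal F}\|\pi(\cdot)\|$. A \emph{Kazhdan projection} in this algebra is a projection that acts in each of its representations as the projection onto the constant vectors. If no family is mentioned, we mean all representations and $C^*_{\max}(G)$.

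Suppose that $G$ is generated by a set of compact open bisections together with $X$. Then
\begin{equation}\label{crit}
\xi\text{ is constant}\iff w\xi=ww^*\xi\text{ for every generator }w.
\end{equation}
Indeed, $\Psi(w)=ww^*$, the equation on the right passes to products and inverses of bisections, and these span $C_c(G)$ as a left $C(X)$-module.

We need one standard fact about assembly: \emph{if $E\subseteq X$ is clopen, then $[1_E]$ is in the image of the maximal assembly map}. It is the index of the cycle with zero operator, over the proper cocompact $G$-space $G$, given by the field of Hilbert spaces $\ell^2(G^x\cap s^{-1}(E))$.

\section{Property (T) and Kazhdan projections}\label{exist}

\subsection{Existence}

\begin{theorem}\label{main}
Let $G$ be a groupoid and $\mathcal F$ a family of representations of $C_c(G)$. Then $G$ has property (T) with respect to $\mathcal F$ if and only if $C^*_{\mathcal F}(G)$ contains a Kazhdan projection.
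\end{theorem}

\begin{proof}
Write $A=C^*_{\mathcal F}(G)$. Suppose that $(K,c)$ witnesses property (T). We use the Laplacian of \cite[Section 7.1]{DW}. Choose $\phi_1,\dots,\phi_n\in C_c(G)$, each supported in an open bisection, with sum $1$ on $K$. Put
\[
a_i=\phi_i-\Psi(\phi_i),\qquad \Delta=\sum_i a_i^*a_i\in\mathcal N .
\]
If $f$ is supported in $K$ and $\|f\|_I\le1$, there are $f_i\in C(X)$ of norm at most one with $f_i(r(g))=f(g)$ on the support of $\phi_i$. Then $f=\sum f_i\phi_i$, so $f-\Psi(f)=\sum f_ia_i$. Hence, for $(H,\pi)\in\mathcal F$ and $\xi\in H_\pi$,
\[
c\|\xi\|\le\sum_i\|a_i\xi\|\le \sqrt n\,\langle\xi,\Delta\xi\rangle^{1/2}.
\]
Also $\Delta$ vanishes on $H^\pi$. So its spectrum in $A$ lies in $\{0\}\cup[c^2/n,\infty)$, and $p=\chi_{\{0\}}(\Delta)\in A$ acts as the projection onto $H^\pi$ for each $\pi\in\mathcal F$.

It follows that $\mathcal Np=0$ in $A$. In an arbitrary representation of $A$, the range of $p$ therefore consists of constant vectors. Conversely, a constant vector is killed by $\Delta$ and so is fixed by $p$. Thus $p$ is a Kazhdan projection.

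Now suppose that $p\in A$ is a Kazhdan projection. The closure $\overline{\mathcal N}$ of the image of $\mathcal N$ in $A$ is a closed left ideal. It is therefore the intersection of those left kernels $\{a\mid\omega(a^*a)=0\}$ of states $\omega$ that contain it \cite[Theorem 2.9.5]{Dix}. The GNS vector of such a state is constant, so is killed by $1-p$. Hence $1-p\in\overline{\mathcal N}$.

Choose $a\in\mathcal N$ with $\|a-(1-p)\|<1/2$. Then $\|a\xi\|\ge\|\xi\|/2$ for all $\pi\in\mathcal F$ and $\xi\in H_\pi$. The single function $f=a/(1+\|a\|_I)$ now witnesses property (T).
\end{proof}

In particular, property (T) with respect to $\mathcal F$ depends only on the completion $C^*_{\mathcal F}(G)$.

\subsection{Morita invariance}

\begin{proposition}\label{corner}
Let $L\subseteq X$ be a clopen set meeting every orbit. Then $G$ has property (T) if and only if $G|_L$ does. In that case their Kazhdan projections are unitarily equivalent in $C^*_{\max}(G)$.
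\end{proposition}

\begin{proof}
Write $A=C^*_{\max}(G)$ and $b_0=1_L$. A partition of unity on $X\setminus L$ gives non-negative $b_1,\dots,b_n\in C_c(G)$, supported in bisections with source in $L$ and range in $X\setminus L$, such that $\sum_{i=0}^nb_ib_i^*=1$. The map $a\mapsto(b_i^*ab_j)$ is a $*$-homomorphism $C_c(G)\to M_{n+1}(C_c(G|_L))$, and on $C_c(G|_L)$ it is the top left corner embedding. Hence $C^*_{\max}(G|_L)=1_LA1_L$, and each representation of this algebra has the form $1_LH$ for a representation $H$ of $A$.

Let $f$ be the sum of the pointwise squares of the $b_i$. Then $f=f1_L$, $1_Lf=1_L$, and $\Psi(f)=1$. If $\xi\in H$ is constant, then $1_L\xi$ is constant for $G|_L$, and $f1_L\xi=\xi$. Conversely, let $\eta\in1_LH$ be constant for $G|_L$. For $a\in\mathcal N$, put $k=af$. By \eqref{psi}, $\Psi(k)=0$ and $\Psi(k^*k)=0$. As $k^*k\in C_c(G|_L)$, we get $k^*k\eta=0$, so $af\eta=0$. Thus $1_L$ and $f$ are mutually inverse bijections between the two spaces of constant vectors.

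If $G$ has a Kazhdan projection $p$, then $1_Lp$ is bounded below on the range of $p$. Its range projection therefore lies in $1_LA1_L$, and is a Kazhdan projection $e$ for $G|_L$. In the same way, if $e$ exists then the range projection of $fe$ is a Kazhdan projection for $G$. Theorem \ref{main} gives the first assertion.

For a constant $\xi\ne0$ and $\eta=1_L\xi=e\xi$, we have $\|e\xi\|\ge\|\xi\|/\|f\|$ and $\|p\eta\|\ge\|\eta\|^2/\|\xi\|\ge\|\eta\|/\|f\|$. Hence
\[
\|p-e\|=\max\{\|(1-e)p\|,\|(1-p)e\|\}<1,
\]
which gives the second.
\end{proof}

\begin{corollary}\label{morita}
Property (T) is invariant under Morita equivalence of groupoids.
\end{corollary}

\begin{proof}
The linking groupoid of an equivalence \cite{SW} is again Hausdorff and \'etale. Its unit space is the disjoint union of the two given unit spaces, and each of these meets every orbit. Apply Proposition \ref{corner} twice.
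\end{proof}

\section{Telescopes}\label{tel}

For the rest of the paper, put
\[
R=\F_2[\tau],\qquad \Lambda=R^3\rtimes\SL_3(R),\qquad \theta(v,g)=(\tau v,g).
\]
The group $\Lambda$ is a lattice in $k^3\rtimes\SL_3(k)$ for $k=\F_2((\tau^{-1}))$, so it has property (T) \cite[Corollary 1.4.16 and Theorem 1.7.1]{BHV}. Fix a finite symmetric generating set $S$. The endomorphism $\theta$ is injective, and the eight translations by elements of $\F_2^3$ represent the cosets of its image. We write $e_1,e_2,e_3$ for the standard basis of $R^3$.

The group $\Lambda$ acts affinely on $Y_k=(R/\tau^kR)^3$ and on $Y=\F_2[[\tau]]^3$. Let $\mu$ be the Haar probability measure on $Y$. A \emph{ball} in $Y$ is a coset of some $\tau^nY$.

\subsection{The shift}

\begin{definition}
A \emph{telescope} in $G$ consists of a clopen set $D\subseteq X$, a homomorphism $\lambda\mapsto u_\lambda$ from $\Lambda$ to the group of compact open bisections with source and range $D$, and a compact open bisection $t\subseteq G|_D$, such that:
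\begin{enumerate}[(i)]
\item $tu_\lambda=u_{\theta(\lambda)}t$ for all $\lambda\in\Lambda$;
\item the bisections $u_at$, $a\in\F_2^3$, have disjoint ranges.
\end{enumerate}
Its \emph{leaves} are $L=D\setminus s(t)$ and its \emph{roots} are $E=D\setminus\bigcup_a r(u_at)$. We write $q\in C^*_{\max}(G)$ for the image under $u$ of the Kazhdan projection of $\Lambda$.
\end{definition}

\begin{proposition}\label{shift}
The projections $1_L$ and $1_E$ commute with $q$, and $V=\sqrt8\,qtq$ satisfies
\[
V^*V=q-q1_L,\qquad VV^*=q-q1_E,\qquad V^*=\sqrt8\,t^*q.
\]
In particular, $[q1_L]=[q1_E]$ in $K_0(C^*_{\max}(G))$.
\end{proposition}

\begin{proof}
By (i), $t^*t$ commutes with every $u_\lambda$, and $tt^*$ commutes with every $u_{\theta(\lambda)}$. Hence $1_D-1_E=\sum_au_att^*u_a^*$ commutes with every $u_\lambda$. This proves the first assertion.

Work in a faithful representation. By (i), $t$ sends $\Lambda$-fixed vectors to $\theta(\Lambda)$-fixed vectors, and on the latter $q$ acts as $\frac18\sum_au_a$. So $V=8^{-1/2}\sum_au_atq$, and (ii) gives $V^*V=qt^*tq=q-q1_L$. Again by (i), $t^*$ preserves the $\Lambda$-fixed vectors, so $qt^*q=t^*q$. Finally,
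\[
VV^*=\sum_au_att^*q=\sum_au_att^*u_a^*q=q-q1_E.\qedhere
\]
\end{proof}

\subsection{An expander}

Let $T_N=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_N$. Let $u$ be the action of $\Lambda$ on the levels $Y_k$, and let $t:Y_k\to Y_{k+1}$ be multiplication by $\tau$, for $k<N$. These maps satisfy (i) and (ii). The leaves are $Y_N$, and the only root is the point $Y_0$. We call $T_N$ the \emph{tree of depth $N$}, since the maps $u_at$ give it the structure of a rooted tree. As a graph, however, we give it the edges defined by $t$ and by $u_\sigma$ for $\sigma\in S$. These graphs are connected and have uniformly bounded degree.

\begin{theorem}\label{expander}
The space $\Omega=\bigsqcup_NT_N$ has geometric property (T). If $E$ is its set of roots and $G(\Omega)$ its coarse groupoid, then $[p]=[1_E]$ in $K_0(C^*_{\max}(G(\Omega)))$.
\end{theorem}

\begin{proof}
The maps $u_\lambda$ and $t$ define a telescope with $D=\beta\Omega$, and they generate $G(\Omega)$. Put
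\[
P=q-q1_L,\qquad T=P-8^{-1/2}V^*=(t^*t-t^*)q.
\]
By \eqref{crit}, a vector $\xi$ is constant exactly when $q\xi=\xi$ and $T\xi=0$. We have $T=PTq$, and $\|T^*\eta\|\ge(1-8^{-1/2})\|\eta\|$ whenever $P\eta=\eta$. So $TT^*$ is invertible in the corner defined by $P$.

Let $w=(TT^*)^{-1/2}T$. Then $ww^*=P$, and $p=q-w^*w$ is a Kazhdan projection. Theorem \ref{main} gives property (T) for $G(\Omega)$, which is geometric property (T) for $\Omega$ by \cite[Proposition 4.6]{DW}. Moreover $[p]=[q]-[P]=[q1_L]=[q1_E]$. Since $u_\lambda1_E=1_E$ for all $\lambda$, we have $q1_E=1_E$.
\end{proof}

Geometric property (T) implies that $(T_N)$ is an expander \cite{WY2}. The equality $[p]=[1_E]$ passes to the maximal and reduced Roe algebras. There $1_E$ has propagation zero, so the Kazhdan class is in the image of both coarse assembly maps.

\subsection{Groupoids of germs}

Both minimal examples use the following construction. Let $\Omega$ be a set in which either the null sets for some measure, or the finite sets, are declared \emph{negligible}. Let $\Sigma$ be a finite set of partial bijections of $\Omega$ which, together with their inverses, preserve negligible sets. A \emph{word} is a composition, possibly empty, of these maps and their inverses. Let $\B$ be a countable Boolean algebra of subsets of $\Omega$ modulo negligible sets. Assume that for every word $w$:
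\begin{enumerate}[(a)]
\item images under $w$ of members of $\B$ belong to $\B$;
\item the domain of $w$ has a finite partition $D_0,\dots,D_k$ in $\B$ such that $w$ is the identity on $D_0$, and $w(D_i)\cap D_i=\varnothing$ for $i\ge1$.
\end{enumerate}
Words act by partial homeomorphisms on the Stone space $X$ of $\B$. Let $G$ be the groupoid of their germs. We identify members of $\B$ with clopen subsets of $X$.

\begin{lemma}\label{germ}
The groupoid $G$ is Hausdorff, \'etale, second countable, compactly generated, and principal. If $\Omega$ is a disjoint union of finite $\Sigma$-invariant sets $M_j$ and negligible means finite, then the action of words on $\ell^2(M_j)$ and of $\B$ by multiplication defines a unital $*$-homomorphism
\[
\rho:C^*_{\max}(G)\to\prod_j\mathcal B(\ell^2(M_j))\Big/\bigoplus_j\mathcal B(\ell^2(M_j)).
\]
\end{lemma}

\begin{proof}
If $w$ fixes $x\in X$, then $x\in D_0$, so the germ of $w$ at $x$ is trivial. Thus $G$ is principal. It is Hausdorff because it injects continuously into $X\times X$. The other properties of $G$ are immediate.

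By (b), the set where two words have the same germ is clopen, and on the corresponding subset of $\Omega$ they agree modulo negligible sets. Every element of $C_c(G)$ is a finite sum $\sum w_i\varphi_i$ with $\varphi_i\in C(X)$. Send it to $\sum\rho(w_i)\rho(\varphi_i)$. To see that this is well defined, partition $X$ into clopen sets over which any two $w_i$ are equal or disjoint as bisections. If the sum is zero, then on each piece the coefficients of each group of equal words add up to zero. The resulting map preserves products and adjoints, so it extends to $C^*_{\max}(G)$.
\end{proof}

If $G$ is minimal and $\B$ is infinite, then $X$ is a Cantor set and every source fibre is infinite.

\section{A Kazhdan projection with trivial class}\label{van sec}

\begin{theorem}\label{vanish}
There is a second countable, compactly generated, minimal, principal groupoid $G$ on the Cantor set, with property (T) and a unique invariant probability measure, whose Kazhdan projection satisfies
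\[
0\ne p=1-vv^*
\]
for an isometry $v\in C^*_{\max}(G)$. In particular, $[p]=0$ in $K_0(C^*_{\max}(G))$.
\end{theorem}

The idea is to place a telescope without roots inside the orbits of $\Lambda$ on $Y$. For $n\ge1$, put
\[
\phi_n(y)=\tau^{n-1}e_1+\tau^ny,\qquad Q_n=\phi_n(Y),\qquad D=\bigcup_nQ_n.
\]
The balls $Q_n$ are disjoint and accumulate only at $0$. Define
\[
u_\lambda(\phi_n(y))=\phi_n(\lambda y),\qquad t(\phi_{n+1}(y))=\phi_n(\tau y).
\]
These maps satisfy the telescope relations, with leaves $Q_1$ and no roots. The map $\lambda\mapsto\phi_n\lambda\phi_n^{-1}$ is an isomorphism from $\Lambda$ onto the stabiliser of $Q_n$ in $\Lambda$, and $t$ is a translation by an element of $R^3$ on each $Q_{n+1}$. Let $\Sigma$ consist of $t$, the maps $u_\sigma$ for $\sigma\in S$, and the elements of $S$ acting on $Y$. Every word has open domain and is locally given by elements of $\Lambda$. In particular, it preserves $\mu$.

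We work modulo null sets. Call a set \emph{almost open} if it agrees with an open set, and \emph{tame} if it and its complement are almost open. Tame sets form a Boolean algebra containing the balls and the domains and ranges of the elements of $\Sigma$. A generator or its inverse preserves almost open sets and has tame range, so it preserves tame sets. Hence all words preserve tame sets.

\begin{lemma}
There is a countable Boolean algebra $\B$ of tame sets that contains the balls and satisfies (a) and (b).
\end{lemma}

\begin{proof}
Let $w$ be a word, and let $D_0$ be the open set where it is locally the identity. The fixed set of a non-trivial element of $\Lambda$ is closed and null. So the rest of the domain of $w$ is, modulo a null set, a disjoint union of balls $C_1,C_2,\dots$ with $w(C_k)\cap C_k=\varnothing$.

Colour these balls in turn, giving $y\in C_k$ the least colour in $\{1,2,3\}$ not already used at $wy$ or $w^{-1}y$. By induction, each colour class meets each $C_k$ in a tame set. The colour classes $D_1,D_2,D_3$ are therefore almost open. As $D_0,\dots,D_3$ partition a tame set, all four are tame. Now let $\B$ be generated by the images under all words of the balls and of these countably many sets $D_i$.
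\end{proof}

Let $G$ be the resulting groupoid. A non-null tame set contains a ball modulo a null set, and finitely many translates of that ball cover $Y$. Hence $G$ is minimal and $X$ is a Cantor set. The measure $\mu$ defines an invariant probability measure on $X$.

\begin{lemma}\label{fixed}
Let $Q\subseteq Y$ be a ball, regarded as a clopen subset of $X$, and let $\Lambda_Q$ be its stabiliser in $\Lambda$. Every finite $\Lambda_Q$-invariant measure on $Q$ is a multiple of $\mu$. In a representation of $C_c(G|_Q)$, a vector is constant if and only if it is fixed by $\Lambda_Q$.
\end{lemma}

\begin{proof}
Translation invariance shows that such a measure $\nu$ agrees with some $c\mu$ on the balls in $Q$. Approximation from inside by finite unions of balls gives $\nu(B)\ge c\mu(B)$ for all $B\subseteq Q$ in $\B$. Applying this also to $Q\setminus B$ gives equality.

Constant vectors are fixed. Conversely, let $\xi$ be fixed, so that its measure is $c\mu$ for some $c$. Let $w$ be the restriction of a word to some $B\in\B$, with source and range in $Q$. Given $\epsilon>0$, choose a finite union of balls $C\subseteq B$ with $\mu(B\setminus C)<\epsilon$, on each of which $w$ is given by an element of $\Lambda$. These elements lie in $\Lambda_Q$, because $\Lambda$ permutes the balls of any given radius. So $w1_C\xi=1_{w(C)}\xi$, and
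\[
\|w\xi-ww^*\xi\|\le\|1_{B\setminus C}\xi\|+\|1_{w(B\setminus C)}\xi\|\le2\sqrt{c\epsilon}.
\]
Thus $\xi$ is constant by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Take $Q=Y$ in Lemma \ref{fixed}. We see that $\mu$ is the only invariant probability measure, and that the Kazhdan projection of $\Lambda$, acting on $Y$, maps to a Kazhdan projection $p$ for $G$. It is non-zero because an invariant measure exists. Theorem \ref{main} gives property (T).

Taking $Q=Q_1$ shows that $e=q1_{Q_1}$ is the Kazhdan projection of $G|_{Q_1}$. Proposition \ref{shift} gives $V^*V=q-e$ and $VV^*=q$. So $v_0=V^*+1-q$ is an isometry with $1-v_0v_0^*=e$. By Proposition \ref{corner}, a unitary conjugate of $v_0$ has defect $p$.
\end{proof}

\begin{remark}\label{measured}
The Kazhdan class of $Y\rtimes\Lambda$ has infinite order. Indeed, $C(Y)\rtimes_{\max}\Lambda$ is the inductive limit of the algebras $C(Y_k)\rtimes_{\max}\Lambda$, and at each stage the Kazhdan projection has rank one on $\ell^2(Y_k)$. Both $Y\rtimes\Lambda$ and $G$ are minimal and uniquely ergodic, and by construction they define the same measured groupoid. So even in this class, the measured groupoid does not determine whether $[p]=0$.
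\end{remark}

\section{A Kazhdan class in the image of assembly}\label{im sec}

\begin{theorem}\label{image}
There are a second countable, compactly generated, minimal, principal groupoid $G$ with property (T) on the Cantor set $X$, and clopen sets $E,E'\subseteq X$, such that
\[
[p]=[1_E]-[1_{E'}]
\]
and this class has infinite order in $K_0(C^*_{\max}(G))$. In particular, all source fibres are infinite, and $[p]$ is a non-zero element of the image of the maximal assembly map.
\end{theorem}

We start from the trees of Theorem \ref{expander}. To force minimality, we attach many copies of the earlier stages to each new tree. These copies contribute unwanted averaging projections. We separate those from the one we want by marking leaves, and cancel them in $K$-theory using auxiliary trees.

\subsection{The construction}

We build finite sets $M_j$ and $\Gamma_j$, each a disjoint union of trees $T_N$ with their maps $u_\lambda$ and $t$. Each tree is either \emph{main} or \emph{auxiliary}, and some auxiliary trees are \emph{final}. There will be an $\F_2$-valued function $f$ on the leaves, which is $\F_2$-affine on the leaves of each tree. A leaf is \emph{marked} if $f=1$ there. There will also be three more partial bijections $b,c,d$.

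The maps $u_\sigma$ ($\sigma\in S$), $t,b,c,d$ define a graph whose degree has an absolute bound. Fix in advance a bound $v_n$ on the size of an $n$-neighbourhood of a vertex in such a graph. An \emph{$n$-colouring} is a map to $\{1,\dots,v_n\}$ that separates distinct vertices at distance at most $n$. A partial $n$-colouring always extends, one vertex at a time. The set $M_j$ will carry an $n$-colouring for each $n\le j$.

The \emph{$n$-type} of a vertex is the isomorphism class of its rooted $n$-neighbourhood. Here we record the labelled directed edges, the first $n$ colourings, and whether each vertex is marked, in a main tree, or in a final tree. The number of possible $n$-types is bounded by a number $c_n$ known in advance.

Suppose that for $i<j$ we have constructed $M_i\subseteq\Gamma_i$, a subset $W_i\subseteq M_i$, integers $N_i$ and $n_i$, and an injection $\iota_i:\Gamma_i\setminus M_i\to R^3$. Stage $j$ has four steps.

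\medskip\noindent\emph{Step 1: the set $M_j$.} Choose $N_j$ larger than $c_jv_{2j}$ and than all earlier $N_i$ and $n_i$. Start with a main tree $T_{N_j}$, called the \emph{top tree}, with $f=0$ on its leaves. For each $i<j$, each level $k\ge n_i$ of this tree, and each $y\in\tau^{n_i}Y_k$, add a copy of $\Gamma_i$ and attach it by
\begin{equation}\label{attach}
d(z)=\iota_i(z)+y\in Y_k\qquad(z\in\Gamma_i\setminus M_i).
\end{equation}
The conditions on $\iota_i$ in Step 4 make $d$ injective, with range inside that of $t^2$.

\medskip\noindent\emph{Step 2: colourings.} Let $n\le j$. For $n\le i<j$ and each copy of $M_i$ in $M_j$, at any depth of nesting, give the copy of $W_i$ the $n$-colouring it has in $M_i$.

These prescriptions are compatible. Suppose that $z$ and $z'$ lie in copies of $W_i$ and $W_{i'}$, with $i'\le i$, and are at distance at most $n$. By Step 3, the $n$-neighbourhood of $z$ is the same as it was in $M_i$. So the copy of $M_{i'}$ meets, and hence is contained in, the copy of $M_i$. By induction, both prescribed colours are values of the $n$-colouring of $M_i$. We therefore have a partial $n$-colouring, and we extend it to $M_j$.

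\medskip\noindent\emph{Step 3: marks.} Choose one vertex of each $j$-type occurring in $M_j$, and let $W_j$ be the union of their $j$-neighbourhoods. At most $c_jv_{2j}<\dim_{\F_2}Y_{N_j}$ vertices are within distance $j$ of $W_j$. So there is a non-zero linear map $\ell:Y_{N_j}\to\F_2$ vanishing on all top leaves within distance $j$ of $W_j$. In later copies of $M_j$, new marks and edges occur only at the top leaves where $\ell=1$. Thus the $j$-neighbourhoods of points of $W_j$ acquire no new marks or edges.

\medskip\noindent\emph{Step 4: the set $\Gamma_j$.} The orbit $\SL_3(R)e_1$ spans $R^3$ additively, so there is $g\in\SL_3(R)$ with $\ell(ge_1)=1$. Write $g=\sigma_1\cdots\sigma_m$ with $\sigma_k\in S$. Let $\Gamma_j$ consist of a copy of $M_j$, with $f$ changed to $\ell$ on the top leaves, together with auxiliary trees $T_{N_j}\times\{k\}$ for $0\le k\le m$. The tree with $k=0$ is \emph{initial}, and that with $k=m$ is final. For $y\in Y_{N_j}$, put
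\begin{align*}
f(y,k)&=\ell(\sigma_1\cdots\sigma_ky),\\
b(y)&=(y,0)\quad\text{if $y$ is a top leaf with $\ell(y)=1$},\\
c(y,k)&=(y,k+1)\quad\text{if $k<m$}.
\end{align*}
Finally, choose $n_j\ge j+2$ and an injection $\iota_j$ of $\Gamma_j\setminus M_j$ into the vectors in $R^3$ of degree less than $n_j$ that are divisible by $\tau^{j+1}$ but not by $\tau^{j+2}$.

\medskip
Now let $\Omega=\bigsqcup_jM_j$, with finite sets negligible. Let $B$ be the set of marked leaves. Let $D$ be the union of the main trees, with leaves $L$ and roots $E$. Let $D'$ be the union of the final trees, with leaves $L'$ and roots $E'$. Write $L_0$ for the leaves of the initial trees and $L_{\rm aux}$ for all auxiliary leaves. Then $b$ maps $B\cap L$ onto $B\cap L_0$, the map $c$ takes $L_{\rm aux}\setminus L'$ onto $L_{\rm aux}\setminus L_0$, and $d$ maps $\Omega\setminus D$ into $D$.

Let $\Sigma$ consist of $u_\sigma$ ($\sigma\in S$), $t,b,c,d$, and the identity maps of $B$ and $D$. Let $\B$ consist of the sets that, modulo finite sets, are determined by $n$-types for some $n$. It contains all the sets just named and satisfies (a). The colourings give (b). Let $G$ be the groupoid of Lemma \ref{germ}, and put $A=C^*_{\max}(G)$.

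\begin{lemma}\label{minimal}
The groupoid $G$ is minimal, and $X$ is a Cantor set.
\end{lemma}

\begin{proof}
A non-zero member of $\B$ contains all vertices of some $n$-type that occurs in some $M_j$ with $j\ge n$. By Steps 2 and 3, this type occurs in every copy of $\Gamma_j$ in $\Omega$. It therefore suffices to bound, in terms of $j$ alone, the distance from a vertex of $M_k$, $k>j$, to a copy of $\Gamma_j$. Finitely many word translates of the given set will then cover $X$.

We can reach the top tree of a copy of some $M_i$ with $i>j$ in a bounded number of steps. Indeed, if the vertex lies in a copy of one of the finite connected graphs $\Gamma_1,\dots,\Gamma_j$, we leave the largest such copy through $d$. Otherwise it is already in such a top tree, or is sent into one by $d$. Applying $t$ at most $n_j$ times, we reach a level at least $n_j$. By \eqref{attach}, a translation of degree less than $n_j$ then leads to a neighbour of a copy of $\Gamma_j$.

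The ranges of the powers of $t$ are distinct in $\B$, so $\B$ is infinite and $X$ is a Cantor set.
\end{proof}

\subsection{The unmarked projection}

The maps $u,t$ form a telescope on all of $X$, with projection $q$, and restrict to telescopes on $D$ and $D'$. Let $A_0\subseteq A$ be the closed linear span of the words. This is a unital $C^*$-subalgebra containing $q$, $1_B$, and $1_L$. Let $O=\bigcup_\lambda u_\lambda(B)$, where the union is taken in $X$. This set is open and $\Lambda$-invariant. In each representation of $A$ it defines a projection $1_O$ commuting with $q$.

\begin{lemma}\label{gap}
Every finite $\Lambda$-invariant measure $\nu$ on $X$ satisfies $\nu(O)\le25\,\nu(B)$. Consequently the support projection $q_B$ of $q1_Bq$ belongs to $A_0$, and acts as $q1_O$ in every representation of $A$.
\end{lemma}

\begin{proof}
Regard $\Lambda$ as a subset of the free $R$-module $R^3\oplus M_3(R)$ of rank $12$. For $y\in\Omega$, the function $F_y(\lambda)=1_B(u_\lambda y)\in\F_2$ is the restriction of an $\F_2$-affine function on this module. This property is expressed by equations that each involve finitely many values of $F_y$. So it also holds for every $y\in X$.

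The set $\Lambda$ contains twelve affine $R$-lines whose directions form a basis of the module. Three are the lines of translations $a\mapsto ae_i$. The other nine have the form $a\mapsto(1+aE_{ij})h$, where $i\ne j$ and $h$ is a permutation matrix; every matrix unit can be written as $E_{ij}h$. If $F_y$ is constant on each of the twelve lines, then it is constant. Thus $O\subseteq B\cup Z_1\cup\dots\cup Z_{12}$, where $Z_k$ is the open set of $y$ for which $F_y$ is non-constant on the $k$th line.

For $y\in Z_k$ and all large $n$, the function $F_y$ equals $1$ at exactly half of the points of that line with $\deg a<n$. Integrating this proportion, invariance and Fatou's lemma give $\nu(Z_k)\le2\nu(B)$. This proves the inequality.

Applying it to the measures of $\Lambda$-fixed vectors gives $\frac1{25}q1_O\le q1_Bq\le q1_O$ in every representation. So the spectrum of $q1_Bq$ lies in $\{0\}\cup[\frac1{25},1]$, and the second assertion follows.
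\end{proof}

Define a projection $e=(q-q_B)1_L\in A_0$. We compute its class, and then show that it is equivalent to a Kazhdan projection.

\begin{lemma}\label{class}
In $K_0(A)$ we have $[e]=[1_E]-[1_{E'}]$, and this class has infinite order.
\end{lemma}

\begin{proof}
For each $\lambda$ we have $b^*u_\lambda b=1_{B\cap L}u_\lambda1_{B\cap L}$ and $bu_\lambda b^*=1_{B\cap L_0}u_\lambda1_{B\cap L_0}$. By linearity and continuity, the same holds with $q$ in place of $u_\lambda$. So $z=qbq$ satisfies
\[
z^*z=(q1_Bq)^21_L,\qquad zz^*=(q1_Bq)^21_{L_0}.
\]
By the spectral gap in Lemma \ref{gap}, $z$ has a polar decomposition in $A$. Hence $[q_B1_L]=[q_B1_{L_0}]$.

The map $c$ commutes with $\Lambda$, and $f(y,k+1)=f(\sigma_{k+1}y,k)$. Thus both $c$ and $c^{-1}$ send marked leaves into $\bigcup_{\sigma\in S}u_\sigma(B)$. It follows that both preserve $O$, so $c$ commutes with $q_B$. Therefore $q_B1_{L_{\rm aux}\setminus L'}$ is equivalent to $q_B1_{L_{\rm aux}\setminus L_0}$, which gives $[q_B1_{L_0}]=[q_B1_{L'}]$.

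On a final tree, $f(y+e_1,m)=f(y,m)+1$. So $L'$ is covered by $B$ and one translate of $B$, and $q_B1_{L'}=q1_{L'}$. Since $\Lambda$ acts trivially on roots, Proposition \ref{shift} now gives
\[
[e]=[q1_L]-[q1_{L'}]=[1_E]-[1_{E'}].
\]
Each copy of a set $\Gamma_i$ pairs the top tree of its $M_i$ with one final tree. Hence $|E\cap M_j|-|E'\cap M_j|=1$ for all $j$. Applying $\rho$ from Lemma \ref{germ} and taking ranks sends $[e]$ to $(1,1,\dots)\in\prod\Z/\bigoplus\Z$, which has infinite order.
\end{proof}

\begin{lemma}\label{inj}
If $\xi$ is a non-zero constant vector in a representation of $A$, then $e\xi\ne0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the invariant measure of $\xi$. The set $t(D\setminus L)$ has eight disjoint translates in $D$, so $\nu(L)\ge\frac78\nu(D)$. The range of $d$ lies in that of $t^2$, so it has $64$ disjoint translates in $D$. Thus $\nu(X\setminus D)\le\frac1{64}\nu(D)$, and in particular $\nu(D)>0$. Using $b$, we get $\nu(B\cap L)\le\frac1{64}\nu(D)$. Since $q\xi=\xi$, Lemma \ref{gap} applied to $\nu|_L$ gives
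\[
\|e\xi\|^2=\nu(L)-\nu(O\cap L)\ge\Big(\frac78-\frac{25}{64}\Big)\nu(D)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{rankone}
We have $eA_0e=\C e$.
\end{lemma}

\begin{proof}
Let $\eta=e\eta$ be a unit vector in a faithful representation of $A$, and let $w$ be a word. It suffices to show that $\langle\eta,w\eta\rangle$ does not depend on $\eta$.

The measure $\nu$ of $\eta$ is $\Lambda$-invariant and concentrated on $L\setminus O$. Let $L_{\le j}\in\B$ be the set of leaves of main trees of depth at most $N_j$. All but finitely many of these trees have a marked leaf, and $\Lambda$ is transitive on their leaves. So $L_{\le j}$ is covered in $\B$ by finitely many translates of $B$, and $\nu(L_{\le j})=0$.

For a ball $Q=y+\tau^nY$, let $L[Q]\in\B$ be the set of main leaves, in trees of depth at least $n$, that are congruent to $y$ modulo $\tau^n$. For fixed $n$ these sets partition $L$ up to a $\nu$-null set, and translations permute them transitively. Hence $\nu(L[Q])=\mu(Q)$.

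We compare $\Omega$ with an infinite model. Its top tree is $Y\times\{0,1,2,\dots\}$, with $\Lambda$ acting on each level, $t(y,k+1)=(\tau y,k)$, and unmarked leaves $Y\times\{0\}$. Attach copies of every $\Gamma_i$ to every level by the rule \eqref{attach}. Words act on this model. Let $Y_w$ be the set of $y\in Y$ for which $w(y,0)$ is defined and belongs to $Y\times\{0\}$.

Follow the path from $(y,0)$ obtained by applying the letters of $w$ one at a time, for as long as they are defined. A move within the top tree applies an element of $\Lambda$ or $t^{\pm1}$. An excursion into an attached $\Gamma_i$ and back is a translation by an element of $R^3$. So each vector visited in the top tree is the image of $y$ under one of countably many invertible affine maps. For $\mu$-almost every $y$, none of these vectors is zero. Fix such a $y$.

At a non-zero vector, the $\tau$-adic valuation leaves at most one $i$ for which $\Gamma_i$ can be attached. Finitely many digits then decide whether it is attached, and at which of its vertices. So the whole sequence of moves depends on only finitely many digits of $y$. Moreover, repeated use of $tu_\lambda=u_{\theta(\lambda)}t$ shows that each top leaf visited is $\lambda y$, where $\lambda\in\Lambda$ depends only on the sequence of moves. Let $F$ be the finite set of these $\lambda$.

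It follows that there are a ball $Q\ni y$ and an integer $j$ such that the same sequence of moves occurs from every point of $Q\times\{0\}$ in the model, and from every point of
\[
L[Q]\setminus\Big(L_{\le j}\cup\bigcup_{\lambda\in F}u_\lambda^{-1}(B)\Big)
\]
in $\Omega$. Removing $L_{\le j}$ ensures that the tree is deep enough and carries all the $\Gamma_i$ involved. Removing the other sets ensures that the path meets no marked leaf of that tree. The removed sets are $\nu$-null.

If $Q\subseteq Y_w$, then $w$ agrees with a single $u_\lambda$ on the displayed set, so
\[
\langle\eta,w1_{L[Q]}\eta\rangle=\langle\eta,u_\lambda1_{L[Q]}\eta\rangle=\mu(Q).
\]
Otherwise $Q$ is disjoint from $Y_w$. In that case $w$ is undefined on the displayed set, or maps it into $(X\setminus L)\cup L_{\le i}$ for some $i$. This last set is $\nu$-null, so $\langle\eta,w1_{L[Q]}\eta\rangle=0$.

Two balls are nested or disjoint, so a countable disjoint family of such balls $Q$ covers almost all of $Y$. Then $\eta=\sum_Q1_{L[Q]}\eta$, and summing gives $\langle\eta,w\eta\rangle=\mu(Y_w)$.
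\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
A limit of the normalised counting measures on the sets $M_j$ is an invariant probability measure on $X$. So some representation of $A$ has a non-zero constant vector, and $e\ne0$ by Lemma \ref{inj}. By Lemma \ref{rankone}, the ideal $J$ of $A_0$ generated by $e$ is isomorphic to the compact operators on a Hilbert space $H_0$, with $e$ of rank one. The representation of $J$ on $H_0$ extends to $A_0$.

On restriction to $A_0$, any representation of $A$ decomposes as $(H_0\otimes H_1)\oplus H_2$, where $H_1$ is a multiplicity space and $J$ annihilates $H_2$. By \eqref{crit}, the constant vectors are the common kernel of the elements $w-ww^*$, which lie in $A_0$. They therefore form a subspace $(C\otimes H_1)\oplus C'$, where $C\subseteq H_0$ does not depend on the representation.

Lemma \ref{inj} shows that $C'$ is always zero. Applied to a representation with non-zero constant vectors, it also shows that $C\ne0$ and that the rank one operator $e$ is injective on $C$. Hence $\dim C=1$. The projection $p\in J$ onto $C$ is thus a Kazhdan projection in $A$, and it is equivalent to $e$. Theorem \ref{main} gives property (T). Lemmas \ref{germ}, \ref{minimal}, and \ref{class} give the remaining assertions.
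\end{proof}

\begin{remark}
As all source fibres are infinite, $p$ maps to zero in $C^*_r(G)$ \cite[Proposition 7.9]{DW}. So $[1_E]=[1_{E'}]$ in $K_0(C^*_r(G))$, and the reduced assembly map of this minimal principal groupoid is not rationally injective. Failures of injectivity were already known for other groupoids \cite{HLS}, and one has recently been announced for groups \cite{OAI}. Here the kernel contains the difference of the classes of two clopen sets of units.
\end{remark}

\section{Questions}\label{q}

Our methods leave the following problems open.

\begin{enumerate}[(i)]
\item Can the phenomena of Theorems \ref{vanish} and \ref{image} occur for a transformation groupoid $X\rtimes\Gamma$, where $\Gamma$ has property (T) and preserves a probability measure on $X$? Our constructions rely on partially defined maps.
\item Is there a useful dynamical criterion for $[p]\ne0$? Theorem \ref{vanish} and Remark \ref{measured} rule out any criterion that depends only on the measured groupoid, but they do not supply another one.
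\item Which finite orders can $[p]$ have when $G$ is minimal and principal?
\end{enumerate}

\end{document}
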